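\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}_\infty}
\newcommand{\CQ}{\mathscr{C}(Q)}
\newcommand{\Ai}{\mathbb{A}_\infty}
\newcommand{\Aii}{\mathbb{A}_\infty^\infty}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mr}{\mathfrak{r}}

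\begin{document}

\title[Cluster-tilting subcategories and compact triangulations]
{Cluster-tilting subcategories of type $\mathbb{A}_\infty^\infty$ and \\ compact triangulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu and Paquette that the cluster-tilting subcategories of the cluster category of type $\Aii$ correspond to the compact triangulations of the infinite strip, together with their description of these triangulations by fountains. The marked points are taken to be the arrows of the quiver. One computation with half-infinite representations then gives all the extension groups, and the octahedral axiom gives all the factorizations that are needed. The existence of the cluster structure in types $\Ai$ and $\Aii$ follows as well.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster categories of Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT} express the combinatorics of cluster algebras through representations of quivers. In type $\mathbb{A}_n$, the cluster-tilting objects correspond to the triangulations of a polygon; see \cite{CCS}. Holm and J{\o}rgensen \cite{HJ} passed to the infinity-gon, where a triangulation need not give a functorially finite subcategory. Liu and Paquette then treated the orbit category $\CQ$ of a quiver $Q$ of type $\Aii$ with no infinite path, whose indecomposable objects they labelled by the arcs of an infinite strip. Their main theorem \cite[(6.9)]{LP} says that the cluster-tilting subcategories correspond to the compact triangulations, and that these are the triangulations which contain a connecting arc and in which each marked point is bounded or is the base of a fountain. The proof goes through standard Auslander-Reiten components, infinite wings, a case-by-case study of crossings and a long series of lemmas on triangulations. Chang, Zhou and Zhu \cite{CZZ} recovered the theorem from a classification of cotorsion pairs, which takes the labelling and the crossing theorem of \cite{LP} as input. For discs with arbitrarily many limit points, analogous theorems are due to \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR}, who work with representations of linearly ordered sets, and to Gratz, Holm and J{\o}rgensen \cite{GHJ}, who start from the known morphisms and factorizations in the categories of Igusa and Todorov \cite{IT}.

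\medskip

This paper proves the theorem directly from the definition of $\CQ$, using no result of \cite{LP} and no Auslander-Reiten component. We take the arrows of $Q$ as marked points, and attach to each arrow the representation supported on all the vertices to its right. These representations form a chain without extensions; see (\ref{chain}), and every indecomposable object of the derived category is a shifted cone of a map in this chain; see (\ref{derived}). A single formula then shows that extensions are crossings, for all kinds of arcs at once; see (\ref{crossing}). The octahedral axiom yields factorizations between arcs with a common endpoint; see (\ref{rotation}). No other factorization is needed, because compactness means that the arcs crossing a given arc lie in finitely many fans, each with a first and a last member; see (\ref{fans}). The main theorem follows; see (\ref{main}). We also obtain the compactness criterion \cite[(5.20)]{LP} and the cluster structure \cite[(4.9)]{LP}; see (\ref{criterion}) and (\ref{structure}). Our labelling is the one in \cite{LP}; see (\ref{compare}).

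\medskip

The statements are those of Liu and Paquette, and several ingredients have precedents. Our order on the arrows is familiar in finite type $\mathbb{A}$, from zigzag persistence \cite{CdS, MO} and from the polygon model of \cite{BGMS}. The chain is an infinite form of the tilting to the linear orientation \cite{Hap}. Hereditary categories of intervals in a linear order appear in \cite{vR}, and their arc models in \cite{SvR}. Approximating by the extreme arcs at finitely many points is an idea of \cite[Section 3]{CZZ}. From \cite{LP} we keep the argument that functorial finiteness implies compactness, and the use of maximality in Step 4 of (\ref{criterion}). The triangle in (\ref{rotation}) also occurs there, in the proof of (6.8), where its third term is identified by an analysis of crossings.

\section{Preliminaries}

We work over an algebraically closed field $k$, with a quiver $Q$ of type $\Aii$ or $\Ai$ having no infinite path. Its vertices are the integers, respectively the positive integers, drawn from left to right. Type $\Ai$ is included for the sake of Corollary \ref{structure}. We write $\Rep(Q)$ for the category of all representations, $\rep(Q)$ for that of the finite dimensional ones, and $\D=D^b(\rep(Q))$.

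We use the following standard facts, which underlie the definition of $\CQ$. The category $\D$ is Hom-finite and Krull-Schmidt. By heredity and Gabriel's theorem, its indecomposable objects are the shifts of the \emph{interval representations}, which have $k$ on a finite interval of vertices, identity maps inside the interval, and zero elsewhere. It has an auto-equivalence $\tau$ such that $\Hom_\D(X,Y)$ is dual to $\Hom_\D(Y,\tau X[1])$; see \cite[(7.11)]{BLP} and \cite{RVdB}. Put $F=\tau^{-1}[1]$. The orbit category $\CQ=\D/F$ has the same objects as $\D$, and
$$\Hom_{\CQ}(X,Y)=\textstyle\bigoplus_{i\in\Z}\Hom_\D(X,F^iY).$$
It is a $2$-Calabi-Yau triangulated category, and the projection $\D\to\CQ$ is a triangle functor; see \cite[Sections 8 and 9]{Kel}.

\begin{Defn}
A full subcategory $\T$ of $\CQ$ is \emph{strictly additive} if it is closed under isomorphisms, finite direct sums and summands. It is then \emph{weakly cluster-tilting} if $\T=\{X \mid \Hom_{\CQ}(\T,X[1])=0\}$, and \emph{cluster-tilting} if, in addition, every object of $\CQ$ has a left and a right $\T$-approximation.
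\end{Defn}

By a \emph{marked point} we mean an arrow of $Q$. It is \emph{upper} if it points to the right, and \emph{lower} otherwise. In type $\Ai$, we add one formal upper point to the left of the vertex $1$. Thus the interval representations correspond to the pairs of distinct marked points, a pair giving the interval that lies between them.

We order the marked points by listing first the upper ones from right to left, and then the lower ones from left to right. Equivalently,
\begin{equation}\tag{$*$}
\text{if $a$ lies to the left of $b$, then $a<b$ if and only if $b$ is lower.}
\end{equation}
As $Q$ has no infinite path, this ordered set consists of two successive copies of $\Z$ in type $\Aii$, and of one copy in type $\Ai$. In particular, each marked point $a$ has an immediate predecessor $a^-$ and an immediate successor $a^+$.

\section{Derived categories}

For a marked point $a$, let $E_a\in\Rep(Q)$ have $k$ at each vertex to the right of $a$, identity maps between these vertices, and zero elsewhere.

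\begin{Lemma}\label{chain}
We have $\Ext^n(E_a,E_b)=0$ for $n>0$. The space $\Hom(E_a,E_b)$ is zero if $a>b$. If $a\le b$, it is spanned by a map $e_{ab}$ which is the identity wherever both representations are non-zero. In particular, $e_{bc}\,e_{ab}=e_{ac}$ for $a\le b\le c$.
\end{Lemma}

\begin{proof}
For $V,W\in\Rep(Q)$, the standard projective resolution of $V$ shows that $\Ext^n(V,W)=0$ for $n\ge 2$, and that $\Hom(V,W)$ and $\Ext^1(V,W)$ are the kernel and the cokernel of
$$\delta:\prod_x\Hom_k(V_x,W_x)\to\prod_{\alpha:x\to y}\Hom_k(V_x,W_y),\qquad \delta(f)_\alpha=W_\alpha f_x-f_yV_\alpha.$$
Take $V=E_a$ and $W=E_b$. Then $f$ is a sequence of scalars $f_1,f_2,\dots$, indexed from left to right by the vertices in both supports. The arrows between these vertices contribute the components $\pm(f_i-f_{i+1})$. The only other arrow that can contribute is the one just to the left of these vertices. It does so, with component $\pm f_1$, exactly when $a$ is to the left of $b$ and $b$ is upper, or $b$ is to the left of $a$ and $a$ is lower. By $(*)$, this means $a>b$. Solving from left to right, we see that $\delta$ is always surjective. Its kernel is zero if $a>b$, and consists of the constant sequences otherwise.
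\end{proof}

Since $Q$ has no infinite path, the standard resolution of a finite dimensional representation is finite dimensional. Hence $\D$ is a full triangulated subcategory of $D^b(\Rep(Q))$. For $a<b$, define $X(a,b)$ by an exact triangle
$$E_a\xrightarrow{\,e_{ab}\,}E_b\longrightarrow X(a,b)\longrightarrow E_a[1].$$

\begin{Prop}\label{derived}
The following statements hold.
\begin{enumerate}[$(1)$]
\item The indecomposable objects of $\D$ are the $X(a,b)[n]$ with $a<b$ and $n\in\Z$.
\item The space $\Hom_\D(X(a,b),X(c,d)[n])$ is one-dimensional if
$$n=0 \text{ and } a\le c<b\le d, \qquad\text{or}\qquad n=1 \text{ and } c<a\le d<b,$$
and is zero otherwise. In particular, two objects in $(1)$ with non-zero maps in both directions have the same parameters $a,b,n$.
\item We have $\tau X(a,b)\cong X(a^-,b^-)$.
\item For $a<b<c$, there is an exact triangle
$$X(a,b)\longrightarrow X(a,c)\longrightarrow X(b,c)\longrightarrow X(a,b)[1].$$
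\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $I$ be the interval representation between $a$ and $b$. If $a$ lies to the right of $b$, then $e_{ab}$ is injective with cokernel $I$, so $X(a,b)\cong I$. Otherwise $e_{ab}$ is surjective with kernel $I$, so $X(a,b)\cong I[1]$.

(2) Put $Y=X(c,d)$ and $H_t=\Hom(E_t,Y)$. By Lemma \ref{chain}, the map $\Hom(E_t,E_c)\to\Hom(E_t,E_d)$ is injective with cokernel $H_t$, and $\Hom(E_t,Y[n])=0$ for $n\ne0$. So $H_t$ is one-dimensional if $c<t\le d$, and zero otherwise. Moreover, the map $H_b\to H_a$ induced by $e_{ab}$ is bijective when both spaces are non-zero. The triangle defining $X(a,b)$ now gives vanishing for $n\ne0,1$, and an exact sequence
$$0\to\Hom(X(a,b),Y)\to H_b\to H_a\to\Hom(X(a,b),Y[1])\to0,$$
from which the formula follows.

(3) Let $Z$ be indecomposable. By (2), $\Hom(Z,X(a^-,b^-)[1])\neq 0$ if and only if $\Hom(X(a,b),Z)\ne0$, that is, if and only if $\Hom(Z,\tau X(a,b)[1])\ne0$. Taking for $Z$ each of $X(a^-,b^-)[1]$ and $\tau X(a,b)[1]$, we get non-zero maps between these objects in both directions. They are therefore isomorphic.

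(4) Apply the octahedral axiom to $e_{ac}=e_{bc}\,e_{ab}$.
\end{proof}

\section{Triangulations of the infinite strip}

We close the order on the marked points into a cyclic order. For $s\ne t$, let $(s,t)$ be the set of points met strictly between $s$ and $t$ when going forward from $s$, ordered as they are met. An \emph{arc} is an unordered pair $[s,t]$ with $t\notin\{s^-,s,s^+\}$. Its \emph{sides} are $(s,t)$ and $(t,s)$; each has a first and a last element. Two arcs \emph{cross} if one of them has an endpoint in each side of the other. We put $\tau[s,t]=[s^-,t^-]$.

In type $\Aii$, we place the upper and the lower points on the two boundary lines of an infinite strip $\B$, keeping their left-to-right order. With indices $i\in\Z$ increasing to the right on the upper line and to the left on the lower line, our order reads
$$\cdots<\ml_1<\ml_0<\ml_{-1}<\cdots\;\;\cdots<\mr_1<\mr_0<\mr_{-1}<\cdots.$$
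It runs counterclockwise around $\B$, starting and finishing at the right end. Thus arcs, crossings and $\tau$ are those of \cite[Section 5]{LP}. An arc is \emph{connecting} if it joins the two lines.

\begin{Defn}
A \emph{triangulation} is a maximal set $\bT$ of pairwise non-crossing arcs. For an arc $u$, let $\bT_u$ be the set of arcs of $\bT$ that cross $u$. One calls $\bT$ \emph{compact} if each $\bT_u$ has a finite subset $\Sigma$ such that every arc of $\bT_u$ crosses an arc of $\tau\Sigma$ and an arc of $\tau^{-1}\Sigma$.
\end{Defn}

We write $v\vdash w$ if $v=[p,x]$ and $w=[p,y]$, where $x=y$ or $x\in(p,y)$.

\begin{Lemma}\label{pivot}
Let $v,w$ be arcs which do not cross. Then $v$ crosses $\tau^{-1}w$ if and only if $v\vdash w$.
\end{Lemma}

\begin{proof}
Let $w=[s,t]$. The sides of $\tau^{-1}w$ are $(s^+,t)\cup\{t\}$ and $(t^+,s)\cup\{s\}$. If $v$ has an endpoint in each and does not cross $w$, then one of these endpoints is $s$ or $t$, say $s$. The other is then $t$ or lies in $(s,t)$, so $v\vdash w$. Conversely, if $v=[s,x]$ with $x=t$ or $x\in(s,t)$, then $x\ne s^+$, so $v$ has an endpoint in each of the two sides.
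\end{proof}

Fix a triangulation $\bT$. A \emph{neighbour} of $p$ is a point $x$ such that $[p,x]\in\bT$ or $x=p^{\pm}$. For an arc $u$, put $N_u(p)=\{x\mid[p,x]\in\bT_u\}$. If $p$ lies in one side of $u$, then $N_u(p)$ is the set of its neighbours in the other side, and we give it the order of that side. If $p$ is an endpoint of $u$, then $N_u(p)$ is empty.

\begin{Prop}\label{fans}
A triangulation $\bT$ is compact if and only if the following conditions hold for every arc $u$.
\begin{enumerate}[\rm(A)]
\item Some finite set $S$ of marked points contains an endpoint of each arc of $\bT_u$.
\item Each non-empty set $N_u(p)$ has a first and a last element.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{pivot}, the requirement on $\Sigma$ is that each $v\in\bT_u$ satisfy $w'\vdash v\vdash w$ for some $w',w\in\Sigma$. If (A) and (B) hold, it is met by the arcs joining each $p\in S$ to the first and the last element of $N_u(p)$.

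Conversely, given $\Sigma$, the set $S$ of its endpoints satisfies (A). Suppose that $N_u(p)$ is non-empty and has no last element. Choose $x\in N_u(p)$ later than all points of $S\cap N_u(p)$, and $w\in\Sigma$ with $[p,x]\vdash w$. Since $x\notin S$, we have $w=[p,y]$ with $y\in S\cap N_u(p)$ later than $x$, a contradiction. First elements are obtained in the same way from $w'$.
\end{proof}

For the rest of this section, $Q$ is of type $\Aii$. A marked point is \emph{left unbounded} if its neighbours run off to the left end of $\B$ along both lines, and \emph{left bounded} if they do so along neither; similarly for the right end. It is \emph{bounded} if it is left and right bounded, that is, if it has finitely many neighbours. It is a \emph{left fountain base} if it is left unbounded and right bounded, a \emph{right fountain base} in the mirror situation, and a \emph{full fountain base} if it is left and right unbounded. Each such base carries one \emph{fountain}, which is called left, right or full accordingly.

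\begin{Theo}\label{criterion}
The following conditions on a triangulation $\bT$ of $\B$ are equivalent.
\begin{enumerate}[$(1)$]
\item It is compact.
\item It contains a connecting arc, and each marked point is bounded or is a fountain base.
\item It contains a connecting arc, and each marked point is bounded or is an endpoint of infinitely many connecting arcs of $\bT$.
\end{enumerate}
Moreover, $\bT$ has at most two fountains, and if it has two, then they are a left fountain and a right fountain.
\end{Theo}

\begin{proof}
Call $\bT$ \emph{balanced} if it satisfies the second half of (2), that is, if the neighbours of a point never run off to an end along one line only. Steps 1 to 3 and Proposition \ref{fans} show that (1) and (2) are equivalent.

\smallskip

\emph{Step 1. Condition {\rm(B)} holds for all $u$ if and only if $\bT$ is balanced.} Let $\bT$ be balanced, and let $J$ be the side of $u$ containing a non-empty set $N_u(p)$. If $N_u(p)$ has no last element, then it has an increasing cofinal sequence, which runs off to an end of $\B$ along one line. Since $J$ has a last element, it continues past this end along the other line. There it contains neighbours of $p$, which are later elements of $N_u(p)$, a contradiction. First elements are treated alike. Conversely, suppose that the neighbours of $p$ run off to an end along one line only. Choose a connecting arc $u$ that separates this end from $p$ and from all neighbours of $p$ on the other line. Then $N_u(p)$ is an infinite subset of a half-line, so (B) fails.

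\smallskip

\emph{Step 2. If $\bT$ contains a connecting arc $w$, then {\rm(A)} holds for all $u$.} If $u$ is not connecting, take for $S$ its finite side. Otherwise, let $S$ consist of the points of either line between the endpoint of $u$ and that of $w$, these endpoints included. A point outside $S$ is to the left of both arcs or to the right of both. So an arc which crosses $u$ and avoids $S$ also crosses $w$, and is not in $\bT$.

\smallskip

\emph{Step 3. If $\bT$ is balanced and {\rm(A)} holds for all $u$, then $\bT$ contains a connecting arc.} Suppose not. Then every point is bounded, since $\bT$ is balanced, and so every $\bT_u$ is finite by (A). Choose a connecting arc $u=[p,q]$ with $|\bT_u|$ minimal. By the maximality of $\bT$, there is an arc $[s,t]\in\bT_u$. Its endpoints lie on one line, say that of $p$, with $p$ between them. An arc of $\bT$ crossing $[s,q]$ has both endpoints on one line, with $q$ or $s$ strictly between them. In the latter case $p$ also lies between them, because the arc does not cross $[s,t]$. Hence $\bT_{[s,q]}\subseteq\bT_u\setminus\{[s,t]\}$, contrary to minimality.

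\smallskip

\emph{Step 4. Conditions $(2)$ and $(3)$ are equivalent.} Clearly (2) implies (3). Assume (3), and suppose that $\bT$ is not balanced. Reflecting the strip if necessary, we find a point $p$ whose neighbours run off to the right along the lower line only. By (3), $p$ has infinitely many connecting arcs. So it has upper neighbours, and hence a least neighbour $y$, which is upper and satisfies $y<p$. Every neighbour $t$ of $y$ satisfies $t\le p$, for otherwise $[y,t]$ would cross $[p,x]$ for a large neighbour $x$ of $p$.

Suppose that $y$ has a least neighbour $z$. Then $z<y<p$, so $[z,p]$ is an arc not in $\bT$. It therefore crosses some $[e,f]\in\bT$, where $z<e<p$, and $f<z$ or $f>p$. As $z$ and $p$ are neighbours of $y$ and the arcs of $\bT$ do not cross, we must have $e=y$. Then $f$ is a neighbour of $y$, which is impossible.

So $y$ is not bounded. By (3) it has infinitely many lower neighbours, and thus a lower neighbour $t<p$. Then $p$ is lower, so its infinitely many connecting arcs give an upper neighbour $s>y$. Now $y<s<t<p$, and the arcs $[y,t]$ and $[s,p]$ of $\bT$ cross, a contradiction.

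\smallskip

Finally, if two points $p<q$ were right unbounded, then $q$ would have a neighbour $y<p$ and $p$ a neighbour $x>q$, and $[y,q]$ would cross $[p,x]$. So at most one point is right unbounded and, by symmetry, at most one is left unbounded. This gives the last assertion.
\end{proof}

\section{Geometric realization of the cluster category}

In this section $Q$ may again be of either type. Unless indicated otherwise, $\Hom$ is taken in $\CQ$, and $\Ext^1(X,Y)=\Hom(X,Y[1])$. To the arc $[s,t]$ with $s<t$ we attach the object
$$M_{[s,t]}=X(s^+,t).$$

\begin{Theo}\label{crossing}
The category $\CQ$ is Krull-Schmidt, and $u\mapsto M_u$ is a bijection from the arcs to the isomorphism classes of its indecomposable objects. Moreover, $M_u[1]\cong M_{\tau u}$, and $\Ext^1(M_u,M_v)$ is one-dimensional if $u$ crosses $v$, and zero otherwise.
\end{Theo}

\begin{proof}
By Proposition \ref{derived}, $FX(a,b)\cong X(a^+,b^+)[1]$. So $M_u[1]\cong M_{\tau u}$ in $\CQ$, and each $F$-orbit of indecomposable objects of $\D$ contains exactly one $M_u$. For $u=[a^-,b]$ and $v=[c^-,d]$ with $a<b$ and $c<d$, only two terms survive in the sum defining $\Ext^1(M_u,M_v)$, namely
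$$\Hom_\D(X(a,b),X(c,d)[1])\quad\text{and}\quad\Hom_\D(X(a,b),X(c^-,d^-)).$$
By Proposition \ref{derived}(2), the first is $k$ if $c^-<a^-<d<b$, the second is $k$ if $a^-<c^-<b<d$, and they vanish otherwise. These are the two mutually exclusive ways for $u$ and $v$ to cross.

As $u$ crosses $\tau^{-1}u$, we get $\End(M_u)=k$. Every object is a finite direct sum of objects $M_u$, so $\CQ$ is Krull-Schmidt. Finally, an isomorphism $M_u\cong M_v$ in $\CQ$ and its inverse give non-zero maps $M_u\to F^iM_v\to M_u$ in $\D$ for some $i$. Then $u=v$ by Proposition \ref{derived}(2).
\end{proof}

In particular, $\Hom(M_v,M_w)\ne0$ if and only if $v$ crosses $\tau^{-1}w$.

\begin{Lemma}\label{rotation}
Let $[p,x]$ and $[p,y]$ be arcs crossing an arc $u$, with $x\in(p,y)$. Then every morphism $M_{[p,x]}\to M_u[1]$ factors through $M_{[p,y]}$, and every morphism $M_u[-1]\to M_{[p,y]}$ factors through $M_{[p,x]}$.
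\end{Lemma}

\begin{proof}
For $s^+<t<r$, Proposition \ref{derived}(4) gives a sequence in $\CQ$,
$$M_{[s,t]}\longrightarrow M_{[s,r]}\longrightarrow M_{[t^-,r]}\longrightarrow M_{[s^-,t^-]}\longrightarrow M_{[s^-,r^-]},$$
in which any three consecutive terms form an exact triangle. Take $(s,t,r)$ to be $(p,x,y)$, $(x,y^+,p)$ or $(y^+,p^+,x)$, according as $p<x<y$, $\,x<y<p$ or $y<p<x$. The first, middle or last three terms, respectively, form an exact triangle
$$M_{[p,x]}\longrightarrow M_{[p,y]}\longrightarrow M_{[x^-,y]}\longrightarrow M_{[p,x]}[1].$$
The obstructions to the two factorizations therefore lie in
\begin{align*}
\Hom(M_{[x^-,y]}[-1],M_u[1])&\cong\Ext^1(M_{[x,y^+]},M_u),\\
\Hom(M_u[-1],M_{[x^-,y]})&\cong\Ext^1(M_u,M_{[x^-,y]}).
\end{align*}
Since $x$ and $y$ lie in the same side of $u$, neither $[x,y^+]$ nor $[x^-,y]$ crosses $u$. Both spaces vanish by Theorem \ref{crossing}.
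\end{proof}

For a strictly additive subcategory $\T$, put $\arc(\T)=\{u\mid M_u\in\T\}$. We can now prove the main theorem.

\begin{Theo}\label{main}
Let $Q$ be of type $\Aii$ with no infinite path. The following conditions on a strictly additive subcategory $\T$ of $\CQ$ are equivalent.
\begin{enumerate}[$(1)$]
\item The subcategory $\T$ is cluster-tilting.
\item The set $\arc(\T)$ is a compact triangulation of $\B$.
\item The set $\arc(\T)$ is a triangulation of $\B$ which contains a connecting arc and in which each marked point is bounded or is a fountain base.
\end{enumerate}
When they hold, $\arc(\T)$ has at most two fountains, and if it has two, then they are a left fountain and a right fountain.
\end{Theo}

\begin{proof}
By Theorem \ref{criterion}, only the equivalence of (1) and (2) remains. Put $\bT=\arc(\T)$. By Theorem \ref{crossing}, $\T$ is weakly cluster-tilting if and only if $\bT$ consists of the arcs crossing no arc of $\bT$, that is, if and only if $\bT$ is a triangulation. Assume that this is so, and let $u$ be an arc. For $v\in\bT$, the spaces $\Hom(M_v,M_u[1])$ and $\Hom(M_u[-1],M_v)$ are one-dimensional if $v\in\bT_u$, and zero otherwise.

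Suppose that (1) holds. Choose a right $\T$-approximation of $M_u[1]$ and a left $\T$-approximation of $M_u[-1]$. Let $\Sigma$ be the finite set of those $w\in\bT_u$ for which $M_w$ is a summand of one of the two approximating objects. For $v\in\bT_u$, a non-zero map $M_v\to M_u[1]$ factors through the first approximation. So there is a summand $M_w$ with non-zero maps $M_v\to M_w$ and $M_w\to M_u[1]$. Then $w\in\Sigma$, and $v$ crosses $\tau^{-1}w$. Dually, there is $w'\in\Sigma$ with $\Hom(M_{w'},M_v)\ne0$, so that $v$ crosses $\tau w'$. Thus $\bT$ is compact.

Suppose that (2) holds, and take $S$ as in Proposition \ref{fans}, discarding the points $p$ with $N_u(p)$ empty. For $p\in S$, let $x_p$ and $y_p$ be the first and the last element of $N_u(p)$. Choose maps
$$M_u[-1]\longrightarrow\bigoplus_{p\in S}M_{[p,x_p]}\qquad\text{and}\qquad\bigoplus_{p\in S}M_{[p,y_p]}\longrightarrow M_u[1]$$
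all of whose components are non-zero, and hence span their Hom spaces. Each arc of $\bT_u$ is of the form $[p,x]$ with $p\in S$ and $x\in N_u(p)$. By Lemma \ref{rotation}, these maps are therefore a left and a right $\T$-approximation. Every indecomposable object is of the form $M_u[-1]$, and also of the form $M_u[1]$. So (1) holds.
\end{proof}

The proof that (1) and (2) are equivalent applies unchanged in type $\Ai$.

\begin{Cor}\label{structure}
Let $Q$ be of type $\Ai$ or $\Aii$ with no infinite path. Then the cluster-tilting subcategories of $\CQ$ form a cluster structure in the sense of \cite{BIRS}.
\end{Cor}

\begin{proof}
By \cite[(II.1.6)]{BIRS}, the conclusion holds for any connected Hom-finite $2$-Calabi-Yau triangulated category which has a cluster-tilting subcategory, provided that the quivers of these subcategories have no loops or $2$-cycles. Our category is connected, since arcs with a common endpoint are related by $\vdash$. The arcs with a fixed endpoint form a triangulation for which each $N_u(p)$ is empty, a single point or a whole side of $u$. It satisfies (A) and (B), and so gives a cluster-tilting subcategory. There are no loops, since $\End(M_u)=k$. By Lemma \ref{pivot}, a $2$-cycle would give distinct arcs $[p,x]$ and $[p,y]$ with $x\in(p,y)$ and $y\in(p,x)$, which is absurd.
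\end{proof}

\begin{Rem}\label{compare}
In \cite[Section 6]{LP} the objects are labelled by their position in the Auslander-Reiten quiver. We check that the two labellings agree.

Let $u=[p,q]$, and let $v\ne u$ be an arc with $\Hom(M_v,M_u)\ne0$. Then $u$ crosses $\tau v$, and hence so does $[p^-,q]$ or $[p,q^-]$. By Lemma \ref{rotation}, every map $M_v\to M_u$ factors through the map $M_{[p^-,q]}\oplus M_{[p,q^-]}\to M_u$ with non-zero components, where a pair that is not an arc is omitted. As there are no non-zero maps between the two summands, this is a sink map. So the arrows of the Auslander-Reiten quiver advance one endpoint by one step, and a sectional path keeps an endpoint fixed.

Next, let $e$ lie to the left of $f$, and let $f'$ be the next arrow to the right of $f$ that points in the same direction as $f$. The proof of Proposition \ref{derived}(1) shows that the interval representation between $e$ and $f$ is isomorphic to $M_{[e,f']}$ in $\CQ$. Adopt the notation of \cite{LP}, and number the marked points so that $P_{a_0}\cong M_{[\ml_0,\mr_0]}$. The rule just given shows that the sectional paths $L_i$ and $R_i$ consist of the connecting arcs at $\ml_i$ and $\mr_i$, respectively, and that $S_L\cong M_{[\ml_{-1},\ml_1]}$ and $S_R\cong M_{[\mr_1,\mr_{-1}]}$. Following the rays and corays through the translates of $S_L$ and $S_R$, we obtain exactly the labelling of \cite{LP}.
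\end{Rem}

\end{document}
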